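\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sExt}{\mathscr{E}\!\mathit{xt}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Kodaira}{Kodaira Vanishing}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Regularity Bound]{A Short Proof of the Regularity Bound for Log Canonical Local Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
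\subjclass[2020]{Primary 13D02, 14Q20; Secondary 13C40, 14J17}
\keywords{Castelnuovo-Mumford regularity, log canonical singularities, linkage, normal bundle}

\begin{abstract}
We give a short proof of Niu's bound for the Castelnuovo-Mumford regularity of an ideal defining a log canonical local complete intersection. The singularities enter only once, through Kodaira vanishing. The proof also lowers the factorial constant in the bound to an exponential one, and to a linear one for equidimensional schemes.
\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be a nonzero homogeneous ideal of $R=k[x_0,\ldots,x_n]$, where $k$ is a field, and put $\mf m=(x_0,\ldots,x_n)$. The {\em Castelnuovo-Mumford regularity} of $R/I$ is
$$\reg R/I=\max\{j-i\mid \Tor_i^R(R/I,k)_j\neq0\}=\max\{j+i\mid H^i_{\mf m}(R/I)_j\neq 0\}.$$
Throughout the note, $I$ comes with generators $f_1,\ldots,f_t$ of degrees $d_1\geq\cdots\geq d_t\geq1$. The scheme $X=\Proj R/I\subset\nP^n$ has codimension $r$ and dimension $m=n-r$, and
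$$\sigma=\sum_{i=1}^r(d_i-1).$$
We do not assume that $I$ is saturated or that $X$ is equidimensional.

In characteristic zero, mild singularities force the regularity to be small. For the saturation $I^{\rm sat}$ of an ideal defining a variety, the bound $\reg R/I^{\rm sat}\leq\sigma$ is due to Bertram, Ein and Lazarsfeld \cite{BEL} in the smooth case. It was extended to local complete intersections with rational singularities by Chardin and Ulrich \cite{CU}, and to those with log canonical singularities by de Fernex and Ein \cite{dFE}.

For $I$ itself, Chardin and Ulrich \cite{CU} obtained the bound $\frac{(m+2)!}{2}\sigma$ when $X$ is a local complete intersection with at most isolated irrational singularities. Fall \cite{Fall} lowered the constant to $(m+1)!$ for $m\geq2$. Ein, H\`a and Lazarsfeld \cite{EHL} later proved a sharper bound of Macaulay type for smooth $X$, using Nakano vanishing. The log canonical case is the following theorem of Niu.

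\begin{theorem}[{\cite[Theorem 1.1]{Niu}}]\label{thm:niu}
Suppose that $k$ has characteristic zero and that $X$ is a local complete intersection with log canonical singularities, of dimension $m\geq1$. Then
$$\reg R/I\leq\frac{(m+2)!}{2}\,\sigma.$$
\end{theorem}

The proofs in \cite{CU,Fall,Niu} intersect $X$ with a generic link and use induction on the dimension. Most of their work goes into showing that the intersection is again mildly singular. In \cite{Niu} this takes inversion of adjunction, jet schemes, a theorem on flat families of log canonical singularities, and the structure of generic residual intersections.

Our observation is that this step can be omitted. For a local complete intersection $X\subset\nP^n$ with normal bundle $N_X$, consider the line bundle
$$L_X=\det\big(N_X(-1)\big).$$
The induction only needs $L_X$ to be globally generated. By the adjunction formula, this property passes to every proper hypersurface section, however singular it is. So we may cut $X$ by a single equation of a link and ignore the singularities of the result. This gives a stronger statement.

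\begin{theorem}\label{thm:intro}
Let $k$ be any field. Suppose that $X$ is a local complete intersection of dimension $m\geq1$ and that $L_X$ is globally generated. Then
$$\reg R/I\leq 3\cdot2^{m-1}\sigma.$$
If $X$ is also equidimensional, then $\reg R/I\leq(m+2)\sigma$.
\end{theorem}

Several ingredients come from earlier work. The exact sequence \eqref{eq:mv}, and the use of Kodaira vanishing to find equations of degree $\sigma$ for a link, are from \cite[Theorem 1.7 and Proposition 2.2]{CU}. Chardin \cite[Propositions 3.2 and 4.1]{Ch} cuts by such equations one at a time, viewing them as annihilators of local cohomology. He thereby bounds the regularity of the saturated ideal of the top-dimensional components in the F-rational case, with a constant linear in $m$. What we add is the choice of induction hypothesis.

Section 2 treats the line bundle $L_X$, and Section 3 constructs the hypersurface. Section 4 carries out the induction and proves Theorem \ref{thm:niu}. After that we derive the refined form \cite[Theorem 4.2]{Niu} and the equidimensional bound. No result of \cite{Niu} is used.

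\section{The Determinant of the Normal Bundle}

This section contains the two facts about $L_X$ that we need. The hypotheses and conclusions of our theorems are preserved when $k$ is replaced by its algebraic closure, so from now on $k$ is algebraically closed.

A local complete intersection $X\subset\nP^n$ is Cohen-Macaulay. Hence it has no embedded points, and each connected component $V$ is equidimensional. If $V$ has codimension $c$, then $N_V$ has rank $c$ and $\omega_V=(\det N_V)(-n-1)$. Therefore
\begin{equation}\label{eq:L}
L_X|_V=(\det N_V)(-c)=\omega_V(\dim V+1).
\end{equation}

We use the following vanishing theorem. It is stated in \cite{KSS} over $\mathbb C$ and in Serre dual form, and it extends to characteristic zero by the Lefschetz principle.

\begin{Kodaira}[{\cite[Corollary 1.3]{KSS}}]
Let $V$ be a projective Cohen-Macaulay variety with log canonical singularities in characteristic zero, and let $A$ be an ample line bundle on $V$. Then $H^i(V,\omega_V\otimes A)=0$ for $i>0$.
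\end{Kodaira}

\begin{lemma}\label{lem:lc}
In characteristic zero, if $X$ is a local complete intersection with log canonical singularities, then $L_X$ is globally generated.
\end{lemma}

\begin{proof}
Since $X$ is normal, each connected component $V$ is a variety. By \eqref{eq:L} and Kodaira vanishing, $H^i(V,L_X(-i))=0$ for $1\leq i\leq\dim V$. Thus $L_X|_V$ is $0$-regular, and so it is globally generated by Mumford's theorem \cite[Theorem 1.8.3]{Laz}.
\end{proof}

\begin{lemma}\label{lem:adj}
Let $Y\subset\nP^n$ be a local complete intersection, and let $g$ be a form of degree $e\geq1$ whose zero set contains no irreducible component of $Y$. Then $D=Y\cap V(g)$ is a local complete intersection, and $L_D\cong L_Y(e-1)|_D$.
\end{lemma}

\begin{proof}
As $Y$ has no embedded points, $D$ is a Cartier divisor on $Y$. Twist the sequence $0\to\sO_D(e)\to N_D\to N_Y|_D\to0$ by $\sO(-1)$ and take determinants.
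\end{proof}

\section{Cutting by One Equation of a Link}

In this section we lower the dimension of $X$ by adding one form to $I$. We begin with the usual choice of a complete intersection inside $I$.

\begin{lemma}\label{lem:ci}
Let $P$ be a finite set of closed points of $X$ at which $\sI_X$ is minimally generated by $r$ elements. There is a regular sequence $\alpha_1,\ldots,\alpha_r$ of degrees $d_1,\ldots,d_r$ that generates $\sI_X$ at every point of $P$ and satisfies
$$I=(\alpha_1,\ldots,\alpha_r,f_{r+1},\ldots,f_t).$$
\end{lemma}

\begin{proof}
We choose $\alpha_r,\ldots,\alpha_1$ in this order, taking $\alpha_i$ in the affine space $f_i+(f_{i+1},\ldots,f_t)_{d_i}$. Any such choice gives the displayed equality. This affine space spans $E_i=(f_i,\ldots,f_t)_{d_i}$. Since $d_j\leq d_i$ for $j\geq i$, the forms in $E_i$ generate the same ideal sheaf as $f_i,\ldots,f_t$.

Suppose that $\alpha_{i+1},\ldots,\alpha_r$ is a regular sequence with independent images in $\sI_X\otimes k(p)$ for each $p\in P$. The ideal $(f_i,\ldots,f_t)$ is obtained from $I$ by omitting $i-1$ generators, so it has height at least $r-i+1$. For the same reason, its generators span a subspace of $\sI_X\otimes k(p)$ of dimension at least $r-i+1$. Hence $E_i$ lies in no associated prime of $(\alpha_{i+1},\ldots,\alpha_r)$, and its image in $\sI_X\otimes k(p)$ does not lie in the span of $\alpha_{i+1},\ldots,\alpha_r$. A general $\alpha_i$ avoids these finitely many proper subspaces of $E_i$. At the end, Nakayama's lemma shows that the $\alpha_i$ generate $\sI_X$ at each $p\in P$.
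\end{proof}

Only the case $e=\sigma$ of the next proposition is needed for Theorem \ref{thm:niu}.

\begin{proposition}\label{prop:cut}
Let $X$ be a local complete intersection of dimension $m\geq1$, and let $Y$ be the union of its connected components of dimension $m$. Suppose that $e\geq1$ and that $L_Y(e-\sigma)$ is globally generated. Then there is a form $g$ of degree $e$ such that
\begin{enumerate}
\item the zero set of $g$ contains no irreducible component of $Y$, and $g$ restricts to zero on the scheme $X\setminus Y$;
\item $\reg R/I\leq\max\{\sigma,\ \reg R/(I+(g))\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ consist of one closed point from each irreducible component of $Y$. Take $\mf a=(\alpha_1,\ldots,\alpha_r)$ as in Lemma \ref{lem:ci}, and put $W=\Proj R/\mf a$. Let $\sJ\subset\sO_W$ be the annihilator of $\sI_X\sO_W$. Since the $\alpha_i$ form a regular sequence annihilating $\sO_X$, we have the standard isomorphism (cf.\ \cite[Lemma 1.2.4]{BH})
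$$\sJ=\sHom(\sO_X,\sO_W)\cong\sExt^r(\sO_X,\sO_{\nP^n})(-d_1-\cdots-d_r).$$
The sheaf $\sExt^r(\sO_X,\sO_{\nP^n})$ is $\det N_Y$ on $Y$ (see the proof of \cite[III.7.11]{Har}). It vanishes on the other components of $X$, whose codimension exceeds $r$. Thus
$$\sJ(e)\cong L_Y(e-\sigma),$$
and this sheaf is globally generated and supported on $Y$.

Near each point of $P$ we have $W=X$, and so $\sJ=\sO_W$. Hence a general section of $\sJ(e)\subset\sO_W(e)$ is nonzero at every point of $P$. It is zero on $W\setminus Y$, and therefore on $X\setminus Y$. Because $W$ is a complete intersection of positive dimension, this section is the restriction of a form $g$ of degree $e$. This proves (1). Moreover $gI\subset\mf a$, since $\mf a$ is saturated.

We claim that $I\cap(\mf a+(g))=\mf a$. It is enough to check this after localizing at an associated prime $\mf p$ of $\mf a$, and such a prime has height $r$. If $\mf p\supset I$, then $\mf p$ defines a component of $Y$, so $g\notin\mf p$, and $gI\subset\mf a$ gives $I_{\mf p}=\mf a_{\mf p}$. If $\mf p\not\supset I$, then $gI\subset\mf a$ gives $g\in\mf a_{\mf p}$. This proves the claim, which yields the exact sequence
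\begin{equation}\label{eq:mv}
0\to R/\mf a\to R/I\oplus R/(\mf a+(g))\to R/(I+(g))\to0.
\end{equation}
The Koszul complex shows that $\reg R/\mf a=\sigma$, and (2) follows.
\end{proof}

\section{The Regularity Bounds}

We now run the induction. Put $d_i=1$ for $i>t$ and write $\sigma_j(I)=\sum_{i=1}^j(d_i-1)$, so that $\sigma=\sigma_r(I)$. The case of a finite scheme is well known (see \cite[Th\'eor\`eme 3.1(0)]{Fall} and \cite[Proposition 2.1]{CU}), but we include a proof.

\begin{lemma}\label{lem:zero}
If $\dim X=0$, then $\reg R/I\leq\sigma_{n+1}(I)$.
\end{lemma}

\begin{proof}
Here $r=n$. Take $\mf a=(\alpha_1,\ldots,\alpha_n)$ as in Lemma \ref{lem:ci} with $P=\emptyset$, and put $S=R/\mf a$ and $W=\Proj S$. The ring $S$ is Cohen-Macaulay of dimension one and regularity $\sigma$. So for $j\geq\sigma$ we have $H^1_{\mf m}(S)_j=0$ and $S_j=H^0(\sO_W(j))$. The module $H^1_{\mf m}(R/I)$ is a quotient of $H^1_{\mf m}(S)$, so it also vanishes in degrees $j\geq\sigma$.

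Since $W$ is finite, the forms $f_{n+1},\ldots,f_t$ give a surjection
$$\bigoplus_{i=n+1}^t H^0(\sO_W(j-d_i))\to H^0(\sI_X\sO_W(j)).$$
For $j\geq\sigma+d_{n+1}$, its source is $\bigoplus_i S_{j-d_i}$ and its target is $(I^{\rm sat}/\mf a)_j$. Hence $H^0_{\mf m}(R/I)=I^{\rm sat}/I$ vanishes in degrees greater than $\sigma+d_{n+1}-1=\sigma_{n+1}(I)$.
\end{proof}

\begin{theorem}\label{thm:main}
If $X$ is a local complete intersection of dimension $m\geq1$ and $L_X$ is globally generated, then $\reg R/I\leq3\cdot2^{m-1}\sigma$.
\end{theorem}

\begin{proof}
If $\sigma=0$, then $I$ is generated by linear forms and $\reg R/I=0$. Assume that $\sigma\geq1$, and take $Y$ and $g$ as in Proposition \ref{prop:cut} with $e=\sigma$. It suffices to prove that $I'=(f_1,\ldots,f_t,g)$ satisfies $\reg R/I'\leq3\cdot2^{m-1}\sigma$.

By Proposition \ref{prop:cut}(1), the scheme $Z=\Proj R/I'$ is the disjoint union of $Y\cap V(g)$ and $X\setminus Y$. By Lemma \ref{lem:adj}, it is a local complete intersection of dimension $m-1$. The bundle $L_Z$ is the restriction of $L_X(\sigma-1)$ on the first piece and of $L_X$ on the second, so it is globally generated.

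Every generator of $I'$ has degree at most $\sigma+1$, and any $r$ of the $f_i$ contribute at most $\sigma$ to a sum $\sigma_j(I')$. Therefore
$$\sigma_{r+1}(I')\leq2\sigma\quad\text{and}\quad\sigma_{r+2}(I')\leq3\sigma.$$
If $m=1$, then $n+1=r+2$, and Lemma \ref{lem:zero} gives $\reg R/I'\leq3\sigma$. If $m\geq2$, induction on $m$ gives $\reg R/I'\leq3\cdot2^{m-2}\sigma_{r+1}(I')\leq3\cdot2^{m-1}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:niu}]
Combine Lemma \ref{lem:lc} with Theorem \ref{thm:main}, and note that $3\cdot2^{m-1}\leq3\cdot4\cdots(m+2)=(m+2)!/2$.
\end{proof}

The remaining statements are complements. The first is the refinement \cite[Theorem 4.2]{Niu}, in which $\sigma$ is replaced by $\sigma-1$.

\begin{corollary}\label{cor:refined}
In Theorem \ref{thm:niu}, assume also that $\sigma\geq2$. Then
$$\reg R/I\leq\frac{(m+2)!}{2}(\sigma-1),$$
except when $n=2$ and $I=\ell H$, with $\ell$ linear and $H$ a complete intersection of three forms of degree $d_1-1$. In that case $\reg R/I=3d_1-5$.
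\end{corollary}

\begin{proof}
For $m\geq2$ this follows from Lemma \ref{lem:lc} and Theorem \ref{thm:main}, because $\sigma\leq2(\sigma-1)$ and $3\cdot2^m\leq(m+2)!/2$. For $m=1$ the refinement is an earlier result of Chardin and Ulrich, which \cite{Niu} also quotes. Namely, by \cite[Proposition 2.2]{CU}, a reduced local complete intersection $X$ of dimension one satisfies $\reg R/I\leq\max\{\sigma,3\sigma-3\}$, apart from the stated exception, where $\reg R/I=3\sigma-2$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{Niu} the hypothesis is that $I$ is not a complete intersection, in place of $\sigma\geq2$. If such an ideal has $\sigma\leq1$, then $\sigma=r=1$ and $I=\ell H$, with $\ell$ linear and $H$ generated by linear forms. These ideals have $\reg R/I=1$, whereas the refined bound would give $0$, so they have to be excluded. An example is $I=x_0\mf m$ with $n\geq3$. Theorem \ref{thm:niu} is not affected.
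\end{remark}

When $X$ is equidimensional, the degree of $g$ can be kept fixed during the induction. This gives the second assertion of Theorem \ref{thm:intro}.

\begin{proposition}
Let $X$ be an equidimensional local complete intersection of dimension $m\geq0$. If $e\geq d_{r+1}$ and $L_X(e-\sigma)$ is globally generated, then
$$\reg R/I\leq\sigma+(m+1)(e-1).$$
In particular, if $L_X$ is globally generated, then $\reg R/I\leq(m+2)\sigma$.
\end{proposition}

\begin{proof}
For $m=0$ this follows from Lemma \ref{lem:zero}. For $m\geq1$, take $g$ of degree $e$ as in Proposition \ref{prop:cut}, and put $I'=I+(g)$ and $Z=X\cap V(g)$. Then $\sigma'=\sigma_{r+1}(I')$ equals $\sigma+e-1$, and the $(r+2)$-nd generator degree of $I'$ is $d_{r+1}\leq e$. By Lemma \ref{lem:adj}, the bundle $L_Z(e-\sigma')\cong L_X(e-\sigma)|_Z$ is globally generated. Induction gives $\reg R/I'\leq\sigma'+m(e-1)$, and Proposition \ref{prop:cut}(2) finishes the proof. For the last assertion take $e=\sigma+1$.
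\end{proof}

\begin{remark}
The constant $m+2$ cannot be lowered, as an example from \cite{EHL} shows. The ideal $I=x_0\cdot(x_0^s,\ldots,x_n^s)$ defines a hyperplane, has $\sigma=s$, and satisfies $\reg R/I=(m+2)(\sigma-1)+1$.
\end{remark}

\end{document}
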